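\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\cG{\mathcal G}
\def\bS{\mathbf S}
\def\bK{\mathbf K}
\def\bI{\mathbf I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[A sharp threshold for unbalanced bipartite graphs]{A sharp threshold for counting independent sets\\ in unbalanced bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an FPTAS for the hard-core partition function of bipartite graphs with left degrees at most $\Delta_L$ and right degrees at least $\delta_R$ whenever $2\Delta_L\lam_R(1+\lam_R)^{\Delta_L-1}\le(1+\lam_L)^{\delta_R}$. For counting independent sets in biregular graphs, this lowers the requirement $\Delta_R\ge 7\Delta_L\log\Delta_L$ of Cannon and Perkins to $\Delta_R\ge\Delta_L+\log_2\Delta_L$. For every fixed pair of fugacities and large degrees, we also locate the threshold between an FPTAS and \#BIS-hardness, including its leading constant. At fugacity $1$ it lies at $\Delta_R-\Delta_L=\log_2(\Delta_L/\log 16)+o(1)$. The algorithm rests on a directed percolation representation of the model, which also yields decay of correlations and a zero-free region.
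\end{abstract}

\maketitle

\section{Introduction}

The problem \#BIS asks for an approximation to the number of independent sets of a bipartite graph. It is not known to be tractable or NP-hard, and a large family of counting problems is equivalent to it~\cite{DGGJ}. The best known general algorithm takes time $\exp(\widetilde O(n^{1/3}))$~\cite{LY}. Cannon and Perkins~\cite{CP} showed that polynomial time suffices when one side of the graph is favored strongly enough by the degrees or the weights. We determine how much imbalance is needed.

Let $G$ be a bipartite graph with sides $L$ and $R$, and let $\lam_L,\lam_R>0$ be \emph{fugacities}. The hard-core model and its partition function are
\[
\mu_G(I)=\frac{\lam_L^{|I\cap L|}\lam_R^{|I\cap R|}}{Z(G)}\,,\qquad Z(G)=\sum_{I}\lam_L^{|I\cap L|}\lam_R^{|I\cap R|}\,,
\]
where $I$ ranges over independent sets. An \emph{FPTAS} is a deterministic algorithm that computes $Z(G)$ within a factor $e^{\pm\eps}$ in time polynomial in $|V(G)|$ and $1/\eps$. An \emph{efficient sampling scheme} samples from $\mu_G$ within total variation distance $\eps$ in such time. A problem is \emph{\#BIS-hard} if \#BIS has an approximation-preserving reduction to it. Fugacities and degree parameters are fixed, and in algorithmic statements the fugacities are rational. Logarithms are natural unless a base is shown.

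For a common fugacity $\lam$ and maximum degree $\Delta\ge3$, Weitz~\cite{Weitz} gave an FPTAS below the tree uniqueness threshold $\lam_c(\Delta)$, and Cai et al.~\cite{Cai} proved \#BIS-hardness above it. Liu and Lu~\cite{LL} and Chen, Liu, and Yin~\cite{CLY} gave algorithms in the uniqueness regime that need a degree bound on one side only. Beyond uniqueness, there are algorithms for lattices~\cite{HPR} and for graphs with expansion~\cite{JKP,JPP,NP}.

Algorithms that use imbalance alone begin with Barvinok and Regts~\cite{BR}. For left degrees at most $\Delta_L$ and right degrees between $\delta_R$ and $\Delta_R$, the main theorem of~\cite{CP} gives an FPTAS when
\begin{equation}\label{eqOld}
c\,\Delta_L\Delta_R\lam_R\le(1+\lam_L)^{\delta_R/\Delta_L}
\end{equation}
with $c=6$. Friedrich, G\"obel, Krejca, and Pappik~\cite{FGKP} obtained a randomized algorithm with $c=3.3353$, and Blanca, Cannon, and Perkins~\cite{BCP} gave a perfect sampler under a condition of the same shape. At fugacity $1$, any such condition requires $\delta_R$ to be of order at least $\Delta_L\log\Delta_L$.

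\subsection{Algorithmic results}

For $\Delta_L\ge2$ and $\delta_R\ge1$, let $\cG(\Delta_L,\delta_R)$ be the class of bipartite graphs with left degrees at most $\Delta_L$ and right degrees at least $\delta_R$. The right degrees need not be bounded above.

\begin{theorem}\label{thmMain}
There is an FPTAS and an efficient sampling scheme on $\cG(\Delta_L,\delta_R)$ whenever
\begin{equation}\label{eqMain}
2\Delta_L\lam_R(1+\lam_R)^{\Delta_L-1}\le(1+\lam_L)^{\delta_R}\,.
\end{equation}
\end{theorem}

Condition~\eqref{eqMain} follows from~\eqref{eqOld} even with $c=3$ and the factor $\Delta_R$ removed. Indeed, with $x=\max(1,3\Delta_L\lam_R)$, the right side of~\eqref{eqMain} is then at least $x^{\Delta_L}$, while the left side is at most $\frac23e^{1/3}x^{\Delta_L}<x^{\Delta_L}$.

\begin{cor}\label{corCases}
There is an FPTAS and an efficient sampling scheme for biregular graphs with degrees $\Delta_L,\Delta_R$ in each of the following cases:
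\begin{enumerate}
\item $\Delta_L=\Delta_R=\Delta$ and $1+\lam_L\ge(2\Delta)^{1/\Delta}(1+\lam_R)$;
\item $\lam_L=\lam_R=\lam$ and $(1+\lam)^{\Delta_R-\Delta_L}\ge2\Delta_L$;
\item $\lam_L=\lam_R=1$ and $\Delta_R\ge\Delta_L+\log_2\Delta_L$;
\item $\lam_L=\lam_R$ is arbitrary and $\Delta_R\ge(1+2/e)\Delta_L$.
\end{enumerate}
\end{cor}

The counterparts of the first three cases in~\cite{CP} are $\lam_L\ge6\Delta^2\lam_R$, $\lam>(6\Delta_L\Delta_R)^{\Delta_L/(\Delta_R-\Delta_L)}$, and $\Delta_R\ge7\Delta_L\log\Delta_L$.

Our algorithms work under a weaker but less explicit hypothesis. Put $q=1/(1+\lam_L)$. Call the parameters $(\Delta_L,\delta_R,\lam_L,\lam_R)$ \emph{admissible} if there is $\xi>1$ such that
\begin{equation}\label{eqAdm}
\rho:=q\,\xi^{\Delta_L-1}<1\qquad\text{and}\qquad \lam_R(1-q^j)\rho^{\delta_R-j}<\xi^j-1\quad\text{for }j\in\{1,\delta_R\}\,.
\end{equation}

\begin{theorem}\label{thmAdm}
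For admissible parameters there is an FPTAS and an efficient sampling scheme on $\cG(\Delta_L,\delta_R)$.
\end{theorem}

We show in Section~\ref{secAlg} that~\eqref{eqMain} implies admissibility.

\subsection{The computational threshold}

For large degrees, Theorem~\ref{thmAdm} is matched by a hardness result. Define
\[
\Psi=\frac{\lam_L}{(1+\lam_L)\log(1+\lam_L)}\cdot\frac{\Delta_L\lam_R(1+\lam_R)^{\Delta_L-1}}{(1+\lam_L)^{\Delta_R}}\,.
\]

\begin{theorem}\label{thmSharp}
Fix $\lam_L,\lam_R>0$ and $0<\eta<1$. The following holds for all sufficiently large $\Delta_L$ and all $\Delta_R$ with $(1+\lam_L)^{\Delta_R}\ge(1+\lam_R)^{\Delta_L}$.
\begin{enumerate}
\item If $\Psi\le1-\eta$, there is an FPTAS and an efficient sampling scheme on $\cG(\Delta_L,\Delta_R)$.
\item If $\Psi\ge1+\eta$, approximating $Z(G)$ is \#BIS-hard on biregular graphs with degrees $\Delta_L,\Delta_R$.
\end{enumerate}
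\end{theorem}

For biregular graphs, the inequality assumed of $\Delta_R$ only fixes which side is called $L$. Taking $\lam_L$ small shows that the constant $2$ in~\eqref{eqMain} cannot be replaced by one below $1$ unless \#BIS is tractable. At fugacity $1$ we have $\Psi=\Delta_L2^{\Delta_L-\Delta_R}/\log16$, which gives the following.

\begin{cor}\label{corOne}
Fix $\eta>0$, and let $\Delta_R\ge\Delta_L$ with $\Delta_L$ sufficiently large. Counting independent sets in biregular graphs with degrees $\Delta_L,\Delta_R$ has an FPTAS if
\[
\Delta_R-\Delta_L\ge\log_2\frac{\Delta_L}{\log16}+\eta\,,
\]
and is \#BIS-hard if $\Delta_R-\Delta_L\le\log_2(\Delta_L/\log16)-\eta$.
\end{cor}

Thus for each large $\Delta_L$ at most one value of $\Delta_R\ge\Delta_L$ is left unclassified, and for a set of $\Delta_L$ of density one, none is.

\subsection{Correlation decay}

The decay of correlations between vertex sets proved in~\cite{CP} extends to the whole admissible range. Let $\bI\sim\mu_G$ and $\mu_A=\Pr[A\subseteq\bI]$.

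\begin{theorem}\label{thmDecay}
For admissible parameters there are $C,c>0$ such that, for all $G\in\cG(\Delta_L,\delta_R)$ and disjoint $A,A'\subseteq V(G)$,
\[
|\mu_{A\cup A'}-\mu_A\mu_{A'}|\le C|A|2^{|A|}e^{-c\operatorname{dist}(A,A')}\,.
\]
\end{theorem}

\subsection{Complex zeroes of the partition function}

The FPTAS comes from a zero-free region around the positive real fugacities. Write $d_v$ for the degree of $v$.

\begin{theorem}\label{thmZero}
For admissible parameters there is $\zeta>0$ with the following property. Let $G\in\cG(\Delta_L,\delta_R)$. Give the left vertices fugacity $\lam_L$, and give each $v\in R$ fugacity $\lam_ve^{z_v}$, where $0<\lam_v\le\lam_R$, $z_v\in\mathbb C$, and $|z_v|\le\zeta d_v$. Then the partition function is nonzero.
\end{theorem}

\subsection{Discussion}

As in~\cite{CP}, we sum out the left side and study the occupied subset of $R$. The proof in~\cite{CP} bounds the number and the weights of connected occupied sets separately. We instead grow a random cluster along independently opened edges and bound the total weight of all clusters by one induction. The edge variables are in the spirit of the Edwards--Sokal coupling~\cite{ES} and of disagreement percolation~\cite{BS}. The form of the bound was suggested by the extremal role of complete bipartite graphs in the work of Kahn~\cite{Kahn} and of Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ}.

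We do not use a cluster expansion criterion. Zero-freeness follows from the tail bound and the FKG inequality. Shao and Shi~\cite{SS} recently derived zero-freeness from coupling independence, and Theorem~\ref{thmZero} is a transfer of a similar kind. Our range reaches far into tree non-uniqueness, where we cannot control arbitrary boundary conditions, so the induction uses only operations that disfavor $R$.

Theorem~\ref{thmSharp} is asymptotic. We do not find the exact threshold for small degrees, or for fugacities of order $1/\Delta_L$. In those cases admissibility does not cover the whole uniqueness regime of~\cite{LL,CLY}. Also, Theorem~\ref{thmZero} complements the zero-free region of~\cite{CP}, which includes a disc of values of $\lam_R$, but does not contain it.

\section{Exponential tails for directed clusters}\label{secClusters}

From now on we write
\[
D=\Delta_L,\quad d=\delta_R,\quad p=1-q,\quad \alpha=\log(1+\lam_R),\quad\beta=\log(1+\lam_L)\,.
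\]
In this section the parameters are admissible, $G\in\cG(D,d)$, and each $v\in R$ has its own fugacity $\lam_v\in(0,\lam_R]$. For $S\subseteq R$ let
\[
\|S\|=\sum_{v\in S}d_v,\qquad w_G(S)=q^{|N(S)|}\prod_{v\in S}\lam_v,\qquad \Xi(G)=\sum_{S\subseteq R}w_G(S)\,.
\]
Summing over the left side gives $Z(G)=(1+\lam_L)^{|L|}\,\Xi(G)$. The set $\bS=\bI\cap R$ has law $\nu_G=w_G/\Xi(G)$. Given $\bS$, the vertices of $L\setminus N(\bS)$ are occupied independently with probability $p$.

Since $|N(S)|$ is submodular, $w_G$ is log-supermodular. By the FKG inequality~\cite{FKG}, multiplying $w_G$ by a nonnegative decreasing function and normalizing gives a measure stochastically dominated by $\nu_G$.

To \emph{split} a left vertex is to replace it by one leaf for each of its edges. Splitting left vertices and deleting right vertices preserve $\cG(D,d)$ and the degrees of the surviving right vertices.

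Declare each edge \emph{open} with probability $p$, independently of the other edges and of $\bS$. Form a directed graph on $L\cup\bS$ in which each $v\in\bS$ points to all of its neighbors, and $u\in L$ points to $v\in\bS$ if $uv$ is an open edge. For $B\subseteq R$, the \emph{cluster} $\bK(B)$ is the set of vertices of $\bS$ reachable from $\bS\cap B$, including $\bS\cap B$ itself. We write $\bK(v)$ for $\bK(\{v\})$.

For $K\subseteq R$, let $g_B(K)$ be the probability that all of $K$ is reachable from $K\cap B$, given $\bS=K$. Let $G^{B,K}$ be obtained from $G$ by deleting $B\cup K$ and splitting every vertex of $N(K)$.

\begin{lemma}\label{lemMarkov}
We have
\begin{equation}\label{eqLaw}
\Pr[\bK(B)=K]=w_G(K)\,g_B(K)\,\frac{\Xi(G^{B,K})}{\Xi(G)}\le w_G(K)\,g_B(K)\,.
\end{equation}
Given $\bK(B)=K$, the set $\bS\setminus K$ has law $\nu_{G^{B,K}}$, and the edges not incident to $N(K)$ keep their product law and are independent of $\bS$.
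\end{lemma}

\begin{proof}
Suppose $\bS=K\cup T$ with $T\subseteq R\setminus(B\cup K)$. Then $\bK(B)=K$ exactly when all of $K$ is reachable from $K\cap B$ within $L\cup K$, and all $e(N(K),T)$ edges between $N(K)$ and $T$ are closed. These two events depend on disjoint sets of edges, all incident to $N(K)$. Moreover,
\[
w_G(K\cup T)\,q^{e(N(K),T)}=w_G(K)\,w_{G^{B,K}}(T)\,.
\]
This proves the equality and the conditional statements. Finally,
\begin{equation}\label{eqSplit}
w_{G^{B,K}}(T)=w_G(T)\prod_{u\in N(K)}q^{\max(|N(u)\cap T|-1,\,0)}\,,
\end{equation}
so $\Xi(G^{B,K})\le\Xi(G)$.
\end{proof}

We need~\eqref{eqAdm} for all degrees and all $j$, with a little room to spare.

\begin{lemma}\label{lemIneq}
There is $\tau>0$ such that $\rho e^{D\tau}\le1$ and
\begin{equation}\label{eqAll}
\lam_Re^{\tau m}(1-q^j)\rho^{m-j}\le\xi^j-1\qquad\text{for all integers }m\ge d\text{ and }1\le j\le m\,.
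\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\log\xi$. Then $\kappa<\beta$, since $\rho<1$. Up to an affine function of $j$, the logarithm of $(1-q^j)\rho^{d-j}/(\xi^j-1)$ equals $\log\sinh(\beta j/2)-\log\sinh(\kappa j/2)$. This is convex for $j>0$, because $x/\sinh x$ is decreasing. Hence the second inequality in~\eqref{eqAdm} holds for all $1\le j\le d$. Choose $\tau\le\kappa/2$ so small that $\rho e^{D\tau}\le1$ and~\eqref{eqAll} holds for $m=d$.

The function $(1-q^m)/m$ decreases in $m$, while
\[
e^{-\tau m}(\xi^m-1)/m=2e^{(\kappa/2-\tau)m}\sinh(\kappa m/2)/m
\]
increases. So~\eqref{eqAll} holds when $j=m\ge d$. The remaining cases follow because raising $m$ by one multiplies the left side by $\rho e^\tau\le1$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{lemTail}
For every $B\subseteq R$ we have $\E\,e^{\tau\|\bK(B)\|}\le(1+\lam_R)^{|B|}$.
\end{lemma}

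\begin{proof}
Put $\tilde\lam(K)=\lam_R^{|K|}e^{\tau\|K\|}$. For $W\subseteq L$, let $g_{G,W}(K)$ be the probability that all of $K$ is reachable from $W$, given $\bS=K$. Define
\[
\Phi(G,W)=\sum_{K\subseteq R}\tilde\lam(K)\,q^{|N(K)\setminus W|}\,g_{G,W}(K)\,.
\]
Let $e(W)$ be the number of edges incident to $W$. We claim that
\begin{equation}\label{eqPhi}
\Phi(G,W)\le\xi^{e(W)}\,.
\end{equation}

We induct on $|R|$, and for fixed $|R|$ on $e(W)$. If $e(W)=0$, only $K=\emptyset$ contributes and $\Phi=1$. Otherwise, choose $v\in R$ with $j\ge1$ neighbors in $W$. Form $G_1$ by replacing the $j$ edges from $v$ to $W$ with edges from $v$ to $j$ new leaves, which are not put in $W$. Then
\begin{equation}\label{eqRec}
\Phi(G,W)=\Phi(G_1,W)+\lam_Re^{\tau d_v}(1-q^j)\,q^{d_v-j}\,\Phi(G-v,W\cup N(v))\,.
\end{equation}
To see this, note first that a set $K\not\ni v$ contributes equally to $\Phi(G,W)$ and $\Phi(G_1,W)$. Now let $v\in K$. With probability $q^j$ all $j$ edges are closed. Reachability from $W$ is then the same as in $G_1$, and the factor $q^j$ is the weight of the new leaves. This gives the term of $K$ in $\Phi(G_1,W)$. With probability $1-q^j$ one of the edges is open. Then $v$ is reached, and what remains is to reach $K-v$ from $W\cup N(v)$ in $G-v$. This gives the last term of~\eqref{eqRec}.

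In $G_1$ the set $W$ meets $e(W)-j$ edges. In $G-v$ the set $W\cup N(v)$ meets at most $e(W)-j+(D-1)(d_v-j)$ edges. By induction and~\eqref{eqAll},
\[
\Phi(G,W)\le\xi^{e(W)-j}\left(1+\lam_Re^{\tau d_v}(1-q^j)\rho^{d_v-j}\right)\le\xi^{e(W)}\,,
\]
which proves~\eqref{eqPhi}.

Now apply~\eqref{eqLaw} and group the sets $K$ by $U=K\cap B$. In $G-B$ the set $N(U)$ meets at most $(D-1)|N(U)|$ edges, and $\|U\|\le D|N(U)|$. Therefore
\[
\E\,e^{\tau\|\bK(B)\|}\le\sum_{U\subseteq B}\tilde\lam(U)\,q^{|N(U)|}\,\Phi(G-B,N(U))\le\sum_{U\subseteq B}\lam_R^{|U|}(\rho e^{D\tau})^{|N(U)|}\le(1+\lam_R)^{|B|}\,.\qedhere
\]
\end{proof}

The cluster of $v$ also controls the effect of deleting $v$.

\begin{lemma}\label{lemCouple}
Let $v\in B\subseteq R$. The cluster $\bK$ of $B$ in $G$ and the cluster $\bK'$ of $B-v$ in $G-v$ can be coupled so that $\bK'\subseteq\bK$ and, for every $x\in R$,
\[
\Pr[x\in\bK\setminus\bK']\le\Pr\nolimits_G[x\in\bK(v)]\,.
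\]
\end{lemma}

\begin{proof}
By FKG, $\nu_G$ dominates $\nu_{G-v}$. A monotone coupling of the two, with the same open edges, gives $\bK'\subseteq\bK$. Let $f(S)=\Pr_G[x\in\bK(B)\mid\bS=S]$. This is an increasing function of $S$, and $\Pr[x\in\bK\setminus\bK']=\E_Gf-\E_{G-v}f$.

Work in $G$, and condition on $\bK(v)=K$ for some $K\not\ni x$. A directed path to $x$ cannot meet $K$ or $N(K)$, since otherwise $x$ would lie in $\bK(v)$. So if $x\in\bK(B)$, this is witnessed inside $\bS\setminus K$ by edges not incident to $N(K)$. By Lemma~\ref{lemMarkov}, the conditional probability of $x\in\bK(B)$ is at most $\E_{G^{\{v\},K}}f$. By~\eqref{eqSplit}, the weight $w_{G^{\{v\},K}}$ is $w_{G-v}$ times a decreasing function, so this expectation is at most $\E_{G-v}f$. Averaging over $K$ gives $\E_Gf\le\Pr_G[x\in\bK(v)]+\E_{G-v}f$.
\end{proof}

\section{Zero-freeness and approximation algorithms}\label{secAlg}

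Call $X\subseteq R$ \emph{$2$-linked} if it is connected when vertices with a common neighbor are joined. A nonempty cluster $\bK(v)$ is $2$-linked and contains $v$. At most $2^{Dm}$ sets $X\ni v$ are $2$-linked and have $\|X\|\le m$. Indeed, such a set is determined by searching outward from $v$ and recording, for each of the at most $m$ left vertices met, which of its neighbors lie in $X$. This also lists the sets efficiently.

Let $\Gamma(X)$ be the set of right vertices within distance $2$ of $X$, so that $|\Gamma(X)|\le D\|X\|$.

\begin{proof}[Proof of Theorem~\ref{thmZero}]
Attach to each right vertex a complex number $\theta_v$ with $|\theta_v|\le d_v$. These numbers and the $\lam_v$ are inherited under deletion and splitting. Put $\theta(S)=\sum_{v\in S}\theta_v$ and $M_G(z)=\E_G\,e^{z\theta(\bS)}$. We find $\sigma>0$, depending only on the parameters, such that for all $G$ and all $v\in R$,
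\begin{equation}\label{eqInd}
M_G(z)\ne0\quad\text{and}\quad|E_G(z)-E_{G-v}(z)|\le\sigma\qquad\text{for }|z|\le\sigma^2\,.
\end{equation}
Here $E_G$ is the branch of $\log M_G$ with $E_G(0)=0$. The theorem follows by taking $z=\zeta=\sigma^2$ and $\theta_v=z_v/\zeta$.

By Lemma~\ref{lemTail} there is an integer $r$ such that, for all $G$ and $v$,
\begin{equation}\label{eqR}
\E\left[\|\bK(v)\|\,\mathbf 1_{\|\bK(v)\|>r}\right]\le\frac1{4D}\,.
\end{equation}
Implicit constants below depend on $r$ and the parameters, but not on $\sigma$ or $G$.

We induct on $|R|$, the case $R=\emptyset$ being trivial. Fix $v\in R$. Let $B_0$ be the union of all $2$-linked sets $X\ni v$ with $\|X\|\le r$, and let $B=\{v\}\cup\Gamma(B_0)$. Then $|B|=O(1)$. The graphs $G^{B,K}$ have fewer right vertices than $G$, so we may define
\[
F(K)=E_{G^{B,K}}(z)-E_{G-B}(z)\,.
\]
Let $K'\subseteq K$. After deleting $\Gamma(K\setminus K')$, the graphs $G^{B,K}$ and $G^{B,K'}$ agree up to isolated left vertices. Since $\Gamma(B_0)$ has already been deleted, this takes at most $D\|(K\setminus K')\setminus B_0\|$ deletions in each graph. The induction hypothesis gives
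\begin{equation}\label{eqLip}
|F(K)-F(K')|\le2D\sigma\,\|(K\setminus K')\setminus B_0\|\,.
\end{equation}
In particular $|F(K)|\le2D\sigma\|K\|$.

Let $\bK,\bK'$ be as in Lemma~\ref{lemCouple}. By Lemma~\ref{lemMarkov},
\[
M_G/M_{G-B}=\E\,e^{Y},\qquad\text{where }Y=z\theta(\bK)+F(\bK)\,.
\]
Take $\sigma\le\min(1,\tau/(6D))$, so that $|Y|\le3D\sigma\|\bK\|\le\tau\|\bK\|/2$. Since $|e^Y-1-Y|\le|Y|^2e^{|Y|}$, Lemma~\ref{lemTail} yields
\[
M_G/M_{G-B}=1+\E F(\bK)+O(\sigma^2),\qquad\E F(\bK)=O(\sigma)\,.
\]
For small $\sigma$ this ratio stays within $1/2$ of $1$ on the whole disc. Hence $M_G\ne0$ and
\[
E_G-E_{G-B}=\E F(\bK)+O(\sigma^2)\,.
\]
Since $(G-v)^{B-v,K}=G^{B,K}$, the same argument gives $E_{G-v}-E_{G-B}=\E F(\bK')+O(\sigma^2)$. By~\eqref{eqLip} and Lemma~\ref{lemCouple},
\[
|E_G-E_{G-v}|\le2D\sigma\,\E\|\bK(v)\setminus B_0\|+O(\sigma^2)\le\frac\sigma2+O(\sigma^2)\,.
\]
The last step uses~\eqref{eqR} and the fact that $\bK(v)\subseteq B_0$ whenever $\|\bK(v)\|\le r$. Choosing $\sigma$ small enough proves~\eqref{eqInd}.
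\end{proof}

We use Barvinok's interpolation method in the following form~\cite[Section 2.2]{Bar}; see also~\cite{PR}. Fix an open neighborhood of $[0,1]$ in $\mathbb C$. Let $P$ be a polynomial of degree at most $n$ with $P(0)=1$ and no zero in this neighborhood. Then $\log P(1)$ can be computed within $\eps$, in time polynomial in $n/\eps$, from the first $O(\log(n/\eps))$ Taylor coefficients of $\log P$ at $0$.

\begin{proof}[Proof of Theorem~\ref{thmAdm}]
Let
\[
P_G(t)=\sum_{S\subseteq R}\lam_R^{|S|}q^{|N(S)|}t^{\|S\|}\,.
\]
This polynomial has degree $|E(G)|$, and $P_G(1)=\Xi(G)$. Theorem~\ref{thmZero}, with $\lam_v=\lam_Rt^{d_v}$ and $z_v=zd_v$, shows that $P_G(te^z)\ne0$ for $0<t\le1$ and $|z|\le\zeta$.

For complex $|t|\le4^{-D}/(3(1+\lam_R))$, we show by induction on $|R|$ that $|P_G/P_{G-v}-1|\le1/2$, and hence $P_G\ne0$. Summing over the $2$-linked component $X$ of $v$ in $S$ gives
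\[
\frac{P_G}{P_{G-v}}-1=\sum_{X\ni v}\lam_R^{|X|}q^{|N(X)|}t^{\|X\|}\,\frac{P_{G-\Gamma(X)}}{P_{G-v}}\,.
\]
By induction the last ratio has modulus at most $2^{D\|X\|}$. So the sum has modulus at most $\sum_{m\ge1}(4^D(1+\lam_R)|t|)^m\le1/2$. Thus $P_G$ has no zero in a neighborhood of $[0,1]$ that does not depend on $G$.

To compute the coefficients, let $P_Y$ be the part of $P_G$ that comes from sets $S\subseteq Y$. M\"obius inversion gives
\[
\log P_G=\sum_{X\subseteq R}\ \sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\log P_Y\,.
\]
If each right vertex is given its own variable, the inner sum collects the monomials of $\log P_G$ that involve exactly the variables of $X$. It is therefore divisible by $t^{\|X\|}$. It vanishes unless $X$ is $2$-linked, because $P_Y$ factors over the $2$-linked components of $Y$. So the first $m$ coefficients can be computed in time $2^{O(Dm)}$ times a polynomial in $|V(G)|$. Interpolation now gives the FPTAS.

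To sample, we remove one cluster at a time, as is done with polymers in~\cite{HPR}. Choose $v\in R$, sample $\bK(v)=K$, and continue in $G^{\{v\},K}$. By Lemma~\ref{lemMarkov}, the union of the sampled clusters has law $\nu_G$, and there are at most $|R|$ rounds.

It suffices to perform each round with total variation error $\eps/|R|$. By Lemma~\ref{lemTail} we may restrict to $\|K\|\le m$ with $m=O(\log(|R|/\eps))$, which leaves polynomially many candidates. For each candidate we evaluate~\eqref{eqLaw}. The factor $g_{\{v\}}(K)$ is found by listing the at most $2^m$ states of the edges at $K$, and $\Xi(G^{\{v\},K})$ is approximated by the FPTAS. At the end, we occupy each unblocked left vertex independently with probability $p$.
\end{proof}

It remains to check admissibility in the cases stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $k=D-1$. Suppose first that $k\lam_R\le1$. For $\xi=e^{\beta/k}$ we have $\rho=1$ and
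\[
\lam_R(1-q^j)<\lam_R\beta j\le\beta j/k<\xi^j-1\,.
\]
A slightly smaller $\xi$ therefore satisfies~\eqref{eqAdm}.

Now suppose $k\lam_R>1$. Put $\gamma=\log(2D\lam_R)>0$, and choose $\xi$ so that $\rho=e^{-\gamma/d}<1$. By~\eqref{eqMain}, $\xi\ge e^{\alpha/d}$, which gives the case $j=d$ of~\eqref{eqAdm}. Since $q=\rho\xi^{-k}$, the case $j=1$ reads
\[
e^{\gamma/d}<2D(\xi-1)+\xi^{-k}\,.
\]
The right side increases for $\xi\ge1$. So it is enough to show that
\[
\varphi(x)=2D(e^{\alpha x}-1)+e^{-k\alpha x}-e^{\gamma x}
\]
is positive on $(0,1]$. We have $\varphi(0)=0$ and $\varphi(1)=e^{-k\alpha}>0$. Also $\varphi'(0)=(D+1)\alpha-\gamma>0$, because
\[
(1+\lam_R)^{D+1}\ge1+D\lam_R+(D\lam_R)^2/2>2D\lam_R\,.
\]
The function $e^{-\alpha x}\varphi'(x)=2D\alpha-k\alpha e^{-D\alpha x}-\gamma e^{(\gamma-\alpha)x}$ is concave. Hence on $[0,\infty)$ the function $\varphi$ first increases and then possibly decreases, and so it is positive on $(0,1]$. Theorem~\ref{thmAdm} now applies.
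\end{proof}

\begin{proof}[Proof of Corollary~\ref{corCases}]
The first three cases follow by substitution in~\eqref{eqMain}. For the fourth, let $s=\Delta_R-\Delta_L$. The minimum of $(1+\lam)^{s+1}/\lam$ over $\lam>0$ is $s(1+1/s)^{s+1}\ge es\ge2\Delta_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}, part (1)]
Lowering $\Delta_R$ enlarges the class $\cG(D,\Delta_R)$, so we may replace $\Delta_R$ by the least integer $d$ for which $\Psi\le1-\eta$. Then $\Psi>q(1-\eta)$, and so $\beta d=\alpha D+\log D+O(1)$.

Take $\xi=e^{\alpha/d}$, which gives the case $j=d$ of~\eqref{eqAdm}. We have $\lam_R\rho^d=\Psi\beta/(pD)$. Hence $\rho<1$ for large $D$, and $\rho\to1$. The case $j=1$ holds for large $D$, since
\[
\lam_Rp\rho^{d-1}=\frac{\Psi\beta}{\rho D}\le(1-\eta+o(1))\frac\beta D\,,\qquad\xi-1\ge\frac\alpha d=(1-o(1))\frac\beta D\,.\qedhere
\]
\end{proof}

\section{Correlation decay}

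\begin{proof}[Proof of Theorem~\ref{thmDecay}]
Let $\ell=\operatorname{dist}(A,A')$ and
\[
f_A(S)=\Pr[A\subseteq\bI\mid\bS=S]=p^{|A\cap L|}\,\mathbf 1_{S\cap N(A\cap L)=\emptyset}\prod_{x\in A\cap R}(1-\mathbf 1_{x\notin S})\,.
\]
The left vertices are independent given $\bS$, so $\mu_{A\cup A'}-\mu_A\mu_{A'}$ is the covariance of $f_A(\bS)$ and $f_{A'}(\bS)$. Expanding the product writes $f_A$ as a combination of at most $2^{|A|}$ indicators $\mathbf 1_{S\cap X=\emptyset}$, with coefficients in $[-1,1]$. Each set $X$ has at most $D|A|$ vertices, all within distance $1$ of $A$. The covariance of such an indicator with $f_{A'}$ is at most $|\E_{G-X}f_{A'}-\E_Gf_{A'}|$ in absolute value.

Delete the vertices $v\in X$ one at a time. The function $f_{A'}$ takes values in $[0,1]$ and depends only on vertices at distance at least $\ell-2$ from $v$. Apply Lemma~\ref{lemCouple} with $B$ the whole right side, so that the clusters are the occupied sets themselves. It shows that each deletion changes the expectation of $f_{A'}$ by at most
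\[
\sum_{x:\,\operatorname{dist}(v,x)\ge\ell-2}\Pr[x\in\bK(v)]\le\E\left[\|\bK(v)\|\,\mathbf 1_{\|\bK(v)\|\ge\ell/2}\right]\,.
\]
By Lemma~\ref{lemTail} this is $O(e^{-\tau\ell/4})$.
\end{proof}

\section{Hardness}

We now prove part (2) of Theorem~\ref{thmSharp}. Write $d=\Delta_R$, $a=\alpha D$, and $b=\beta d$. Asymptotic notation refers to $D\to\infty$ with $\lam_L,\lam_R,\eta$ fixed. The hypotheses give
\begin{equation}\label{eqHyp}
\omega:=\lam_R(1+\lam_R)^{D-1}e^{-b}\ge(1+\eta)\frac{\beta}{pD}\,,\qquad a\le b\le a+\log D+O(1)\,.
\end{equation}
In particular, $d$ has the same order as $D$.

We reduce from counting independent sets in bipartite graphs of maximum degree $6$. This is \#BIS-hard by~\cite[Corollary 3]{Cai}, since $\lam_c(6)<1$. Each step below multiplies the partition function by an explicit factor. These factors are built from fixed algebraic numbers and can be computed to the required accuracy in polynomial time.

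The first step removes the need for exact regularity. Let $H$ have left degrees at most $D$ and right degrees at most $d$. Given $\phi_L,\phi_R\in(0,1)$, let $Z^*(H)$ be the partition function in which $u\in L$ has fugacity $\lam_L\phi_L^{D-d_u}$ and $v\in R$ has fugacity $\lam_R\phi_R^{d-d_v}$.

\begin{lemma}\label{lemPad}
For large $D$ there are $\phi_L,\phi_R\in(0,1)$, with $\phi_R\le1-p/3$, such that approximating $Z^*$ reduces to approximating $Z$ on biregular graphs with degrees $D,d$.
\end{lemma}

\begin{proof}
A \emph{block} is the complete bipartite graph with $d$ left and $D$ right vertices, with one edge $uv$ removed ($u\in L$, $v\in R$). A \emph{wire} consists of $m$ blocks joined by the edges $u_iv_{i+1}$. Its ends $v_1$ and $u_m$ each lack one edge, and all its other vertices have full degree.

Let $A(s,s')$ be the total weight of the independent sets of a block in which $v$ and $u$ have states $s,s'\in\{0,1\}$. Let $J(s,s')=1-ss'$. The corresponding matrix for a wire is $A(JA)^{m-1}$. Both $A$ and $JA$ have positive entries. By the Perron--Frobenius theorem, the entries of the wire matrix are
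\[
c_m\,\pi(s)\,\pi'(s')\,(1+O(\chi^m))\,,
\]
where $c_m$ is its total weight, $\chi<1$, and $\pi,\pi'$ are positive probability vectors. Here $\chi$ and the implicit constant may depend on $D$ and $d$. Set $\phi_L=\pi(0)$ and $\phi_R=\pi'(0)$.

The independent sets of the last block have total weight at most $e^b+e^a+\lam_L\lam_R\le3e^b$. Those that contain $u_m$ and lie in the left side have weight $pe^b$, and they are compatible with every state of the other blocks. Hence $\pi'(1)\ge p/3$.

Given $H$, add isolated vertices until $D|L|=d|R|$. The two sides now lack the same number $n$ of edges. Pair these deficiencies. For each pair, join the left vertex to the end $v_1$ of a new wire, and the right vertex to its end $u_m$. The resulting graph is biregular, and its partition function is $c_m^nZ^*(H)e^{O(n\chi^m)}$. Take $m$ to be a large multiple of $\log(n/\eps)$.
\end{proof}

A \emph{gadget} is a graph attached to the rest at a single vertex, its root. Summing over the other vertices of the gadget replaces the fugacity of the root by an \emph{effective fugacity}. All fugacities below refer to $Z^*$. The next lemma is where the threshold $\Psi=1$ appears.

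\begin{lemma}\label{lemGadget}
For each $0\le j\le D$ there is a gadget that gives a left vertex with $j$ other neighbors the effective fugacity $(1-o(1))\lam_L$. For each $0\le j\le d$ there is a gadget that gives a right vertex with $j$ other neighbors the effective fugacity $(1-o(1))\lam_R$. The errors are uniform in $j$.
\end{lemma}

\begin{proof}
To a left vertex, attach $D-j$ leaves. Each has fugacity $\lam_R\phi_R^{d-1}=e^{-\Omega(D)}$, so their total effect is a factor $1-o(1)$.

For right vertices we first build a weak gadget, whose root has one other neighbor. Take a complete bipartite graph with $d$ left and $D-1$ right vertices, and join the root to $d-1$ of the left vertices. All right vertices have full degree, and all left fugacities are at most $\lam_L$. By~\eqref{eqHyp}, the effective fugacity of the root is at least
\[
\lam_R\,\frac{(1+\lam_R)^{D-1}}{(1+\lam_R)^{D-1}+e^b}=\frac1{\lam_R^{-1}+\omega^{-1}}\ge y:=\left(1+\frac\eta2\right)\frac{\beta}{pD}\,.
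\]

We now amplify this. Let $h=\lfloor\sqrt D\rfloor$. Take a set $X$ of $d+h$ left vertices and a set $Y$ of $D-1$ right vertices. Join each vertex of $Y$ to all but $h$ vertices of $X$, spreading the missing edges as evenly as possible over $X$. Then $x\in X$ misses $s_x=O(\sqrt D)$ vertices of $Y$, and $\sum_xs_x=(D-1)h$. Join $x$ to the roots of $s_x$ weak gadgets, which brings its degree to $D-1$. Finally, join the root of the new gadget to $d-j$ vertices of $X$.

After summing over the weak gadgets, $x$ has fugacity at most $\lam_L(1+y)^{-s_x}$. Since $ys_x=O(D^{-1/2})$,
\[
\log\left(1+\lam_L(1+y)^{-s_x}\right)=\beta-pys_x+O(1/D)\,.
\]
So the subsets of $X$ have total weight at most
\[
\exp\big(\beta(d+h)-py(D-1)h+O(1)\big)=\exp\big(b-\eta\beta h/2+O(1)\big)=o(e^a)\,.
\]
An independent set that meets both $X$ and $Y$ consists of non-neighbors of some $x\in X$ and of some vertex of $Y$. Such sets therefore have total weight $e^{O(\sqrt D)}=o(e^a)$. The subsets of $Y$ have total weight $e^{a-\alpha}$. Hence, with the root removed, $X$ is unoccupied with probability $1-o(1)$. The effective fugacity of the root is then $(1-o(1))\lam_R$.
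\end{proof}

The last step tunes the fugacities to $1$. Using contracting maps along a path for this purpose is a known device; see for example~\cite{BGGS}.

\begin{proof}[Proof of Theorem~\ref{thmSharp}, part (2)]
We construct a graph whose degrees are bounded independently of $D$, and then attach to each of its vertices the gadget from Lemma~\ref{lemGadget}. Each vertex then has fugacity $(1-o(1))\lam$, where $\lam\in\{\lam_L,\lam_R\}$ according to its side. The exact value depends only on its side and degree.

A \emph{class} of $n$ vertices with identical neighborhoods acts as a single vertex. Its fugacity is $(1+o(1))y^*(n)$ for bounded $n$, where $y^*(n)=(1+\lam)^n-1$. Let $\Lambda=2+\max(\lam_L,\lam_R)$. On either side, and for any $t\ge1$, the least $n$ with $y^*(n)\ge4t$ satisfies
\begin{equation}\label{eqNet}
4\le y^*(n)/t\le4\Lambda\,.
\end{equation}

Let $H$ be an $N$-vertex bipartite graph of maximum degree $6$. Replace each vertex by a class whose size $n_0$ satisfies~\eqref{eqNet} for $t=1$; this size depends only on the side. Join the classes of adjacent vertices completely. From each class we hang a path of further classes of sizes $n_1,n_2,\dots$, on alternating sides, with consecutive classes joined completely. Let $y_i$ be the fugacity of the $i$th class on such a path. It is determined once $n_{i+1}$ has been chosen.

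We choose the sizes, together with targets $t_0=1,t_1,t_2,\dots$, so that
\begin{equation}\label{eqTune}
3\le y^*(n_i)/t_i\le5\Lambda\,,\qquad t_i=\frac{y_i}{1+t_{i+1}}\,.
\end{equation}
Given $n_i$ and $t_i$, put $t^*=y^*(n_i)/t_i-1\in[2,5\Lambda]$, and choose $n_{i+1}$ by~\eqref{eqNet} with $t=t^*$. The sizes, and hence the degrees, are bounded in terms of $\lam_L,\lam_R$ alone. Now set $t_{i+1}=y_i/t_i-1$. Then $t_{i+1}=(1+o(1))t^*$ uniformly in $i$, so~\eqref{eqTune} is maintained when $D$ is large.

Cut the path after its $m$th class. Let $\hat t_i$ be the effective fugacity of the $i$th class after summing over the later ones, so that $\hat t_i=y_i/(1+\hat t_{i+1})$ for $i<m$. All $t_i$ and $\hat t_i$ lie in a fixed interval $[1/M,M]$. On this interval the map $t\mapsto y_i/(1+t)$ contracts logarithmic distances by a factor $M/(1+M)$. Hence $|\log\hat t_0|\le\eps/(4N)$ for some $m=O(\log(N/\eps))$. A suitable sequence of sizes can be found in polynomial time by exhaustive search.

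Up to an explicit factor, the value of $Z^*$ on the resulting graph is within $e^{\pm\eps/4}$ of the number of independent sets of $H$. Lemma~\ref{lemPad} completes the reduction.
\end{proof}

\end{document}
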